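\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label={\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\mbS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\vungoc}{V\~u Ng\d{o}c}

\title{A mirror law for real-analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
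Integrable systems are classified in the smooth category, whereas explicit examples are
real-analytic. This paper shows that the two categories are far apart. On every compact
symplectic $4$-manifold, an open and dense set of smoothly integrable Hamiltonians cannot
even be approximated by Hamiltonians with an analytic Bott integral. The reason is a rigidity
theorem: such a Hamiltonian, if close to a generic function of the actions, locally breaks at
most two resonances. In particular, three resonant harmonics exclude an analytic Bott integral
for \emph{every} small nonzero value of the perturbation parameter. We also give a Liouville
foliation with only two singular circles which has a smooth Bott model but no analytic one.
\end{abstract}

\maketitle

\section{Introduction}

On a symplectic $4$-manifold $(M,\omega)$, an \emph{integrable system} consists of a
Hamiltonian $H$ and an \emph{integral} $K$ such that $\{H,K\}=0$ and $dH\wedge dK\neq0$ almost
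everywhere. The integral is \emph{Bott} on an energy level if its critical points on that level
form non-degenerate critical submanifolds. Large classes of such systems have been classified,
for instance semitoric systems by Pelayo $\&$ \vungoc~\cite{PVN1,PVN2} and Liouville foliations
of energy levels in the Fomenko--Zieschang theory~\cite{BF}. In both theories every abstract set
of invariants is realized by gluing smooth local models.

It is much harder to realize the invariants by a global formula. Hohloch $\&$ Palmer~\cite{HP1}
obtained two focus-focus points by adding a single resonant harmonic, $x_1x_2+y_1y_2$, to a
function of the actions on $\mbS^2\times\mbS^2$. A global formula defines a real-analytic
system, so behind the search for explicit examples lies the following question: how much of the
smooth theory can be reached, at least approximately, by analytic systems? If one of the two
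functions is analytic and generates a circle action, then approximation is easy, since we may
approximate the other function and average. We show that in general the answer is negative.

Throughout, analytic means real-analytic. We call an analytic integral $K$ of an analytic
Hamiltonian $H$ \emph{admissible} if, for all but countably many $E$, the level $\{H=E\}$
contains no piece of surface along which the restriction of $K$ to the level has both zero
differential and zero Hessian. This holds for Bott integrals, critical tori being allowed. It
also holds whenever the singular set of $(H,K)$ has dimension at most two, however degenerate
its points are.

\begin{theorem}\label{thmDense}
Let $(M,\omega)$ be a compact analytic symplectic $4$-manifold. Let
$\mathcal I\subset C^\infty(M)$ be the set of Hamiltonians of smooth integrable systems, with
the $C^\infty$-topology.
\begin{enumerate}
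\item An open and dense subset of $\mathcal I$ consists of Hamiltonians which are not limits of
analytic Hamiltonians with an admissible integral.
\item A dense subset of $\mathcal I$ consists of Hamiltonians of integrable systems $(H,K)$ which
are not limits of analytic integrable systems of any kind.
\end{enumerate}
\end{theorem}

This comes from a rigidity property of systems close to a system of toric type. Let
$G\subset\R^2$ be open, let $\T=\R/\Z$, let $(I,\theta)$ be action-angle coordinates on
$G\times\T^2$, and let $h=h(I)$ be smooth. Set
\[
 E=h(I),\qquad \si=\del_1h(I)/\del_2h(I).
\]
A \emph{window} is a compact set $W\subset G$ near which $\del_2h\neq0$ and $(\si,E)$ are
coordinates, and which is a rectangle $\Sigma\times\cE$ with nonempty interior in these
coordinates. Write $I_1=c(\si,E)$. The window is \emph{skew} if
\begin{equation}\label{eqSkew}
 \del_E\del_\si\log|\del_\si c|\neq0\qquad\text{on } W .
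\end{equation}
The level curves of $h$ have radius of curvature $|\del_\si c|(1+\si^2)^{3/2}$. So the left hand
side of~\eqref{eqSkew} vanishes identically only if these curves are all images of one curve under
homotheties and translations. For $H$ close to $h$, a rational $\rho\in\Sigma$ is a \emph{broken
resonance} if, for some $E\in\cE$, the torus of periodic orbits at $(\rho,E)$ does not survive
(see Definition~\ref{defBroken}).

\begin{theorem}\label{thmTwo}
Let $W$ be a skew window for $h$. Then $h$ has a neighborhood $\cU$ in $C^\infty(G\times\T^2)$
such that every analytic $H\in\cU$ with an admissible integral has at most two broken resonances
in $\Sigma$.
\end{theorem}

Nothing is assumed about the size of the integral, or about the complex domains to which $H$ and
$K$ extend. Smooth integrable systems in $\cU$, by contrast, can break any finite number of
resonances.

\begin{corollary}\label{corPoincare}
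Let $H_\eps=h+\eps f+O(\eps^2)$ be analytic, with $f=\sum_kf_k(I)e^{2\pi i k\cdot\theta}$, and
let $W$ be a skew window for $h$. Suppose that for each of three pairwise non-parallel vectors
$k\in\Z^2$ there is a point of $W$ where $k\cdot\nabla h=0$ and $f_k\neq0$. Then there is
$\eps_0>0$ such that $H_\eps$ has no admissible integral whenever $0<|\eps|<\eps_0$.
\end{corollary}

Example~\ref{exSpins} gives a polynomial instance on $\mbS^2\times\mbS^2$. The same mechanism
yields an obstruction which depends only on the topology of the foliation by level sets.

\begin{theorem}\label{thmTop}
There is a smooth integrable system with a compact regular energy level, on which the integral is
Bott and has exactly two critical circles, whose Liouville foliation is not homeomorphic to that
of any analytic system with a Bott integral.
\end{theorem}

Thus the realization theorem for Liouville foliations~\cite[Chapter 4]{BF} fails in the analytic
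category.

The idea is as follows. The families of tori which meet at a hyperbolic orbit share an action
variable, namely the momentum of the classical circle action near that orbit (see~\cite{BF} and
Zung~\cite{Zung}). In an analytic system this action remains the same function of $K$ on all of
these families, far away from the orbit. So the families must reach their next singularities
simultaneously. For twist maps this gives an exact relation between any three consecutive broken
resonances, which we call the \emph{mirror law} (Theorem~\ref{thmMirror}). In a skew window the
same rational numbers cannot obey this law on two different energy levels.

We briefly review related work. Further explicit systems are due to, among others, Le Floch $\&$
Palmer~\cite{LFP} and Mura~\cite{Mura}, and Hohloch $\&$ Palmer~\cite{HP2} extend Hamiltonian
circle actions to systems with mild degeneracies. All of these systems have a circle symmetry.
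Poincar\'e~\cite{Poin} used a dense set of resonant harmonics to exclude integrals which depend
analytically on $\eps$. See Kozlov~\cite{Koz}, Motonaga $\&$ Yagasaki~\cite{MY} and Gidea $\&$
Motonaga~\cite{GM} for extensions. Such results do not address an individual value of $\eps$,
for which one usually has to detect a splitting of separatrices, exponentially small in the
present setting. Arnaud $\&$ Massetti $\&$ Sorrentino~\cite{AMS} show, for analytic deformations
of twist maps by a potential, that a given periodic torus exists for isolated parameter values or
for all of them. Geodesic flows which are smoothly but not analytically integrable were found by
Butler and by Bolsinov $\&$ Taimanov, see~\cite{BT,But}, and Taimanov~\cite{Tai} showed that his
obstructions to analytic integrability only need the integrals to be tame. The obstructions
found here apply to systems with Bott integrals and no chaos.

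Two cases are not covered. We do not know whether admissibility can be dropped from
Theorem~\ref{thmTwo}. And that theorem says nothing about functions $h$ with homothetic level
curves, such as quadratic ones.

\subsubsection*{Structure of the article:} Section~\ref{secDef} collects the background on twist
maps. Section~\ref{secMirror} establishes the mirror law. Section~\ref{secToric} contains the
proofs of Theorem~\ref{thmTwo}, Corollary~\ref{corPoincare} and Theorem~\ref{thmDense}.
Theorem~\ref{thmTop} is proved in Section~\ref{secTop}.

\section{Fundamental definitions}\label{secDef}

\subsection{Twist maps and invariant graphs}

A \emph{twist map} is a diffeomorphism $\varphi(x,y)=(x',y')$ of $\T\times\R$, with a chosen
lift, such that $\del x'/\del y>0$ and $y'dx'-y\,dx=dS$ for a function $S$. Our twist maps are
given on a bounded annulus, where they are close to an integrable map. They are extended to the
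cylinder by cutting off the generating function.

An invariant graph $\Gamma=\{y=Y(x)\}$ has a rotation number $\si(\Gamma)$ and two further
invariants,
\[
 c(\Gamma)=\int_0^1Y\,dx,\qquad \alpha(\Gamma)=\int_x^{x'}Y\,dx-S(x,Y(x)),
\]
the second of which does not depend on $x$. The following facts are due to Birkhoff, Aubry and
Mather. See \cite{MF,Sib}, and \cite{MMS} for the absence of conjugate points.

\begin{proposition}\label{propClassical}
The following hold:
\begin{enumerate}
\item Every invariant essential simple closed curve is a Lipschitz graph, with a Lipschitz
constant which is locally uniform in $\varphi$. Invariant graphs with different rotation numbers
are disjoint and ordered like these numbers. There is at most one for each irrational rotation
number.
\item For each irrational $\si$ there is a recurrent orbit with rotation number $\si$. It lies
between any two invariant graphs whose rotation numbers enclose $\si$.
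\item Orbits $(x_m,y_m)$ on invariant graphs minimize the action and satisfy
$\del x_m/\del y_0>0$ for all $m\geq1$. Two invariant graphs with the same rational rotation
number contain the same periodic points.
\item There is a convex $C^1$-function $\alpha$ on $\R$ with $\alpha(c(\Gamma))=\alpha(\Gamma)$
and $\alpha'(c(\Gamma))=\si(\Gamma)$ for all invariant graphs $\Gamma$.
\end{enumerate}
\end{proposition}

Let $\beta$ be the Legendre transform of $\alpha$. For rational $\rho$ define
\[
 J_\rho(\Gamma)=\alpha(\Gamma)-\rho\,c(\Gamma)+\beta(\rho).
\]
This vanishes if $\si(\Gamma)=\rho$ and is positive otherwise. As a function of $c$ it has
derivative $\si-\rho$. Suppose there is an invariant graph $\Gamma_s$ for each irrational $s$
between $\rho$ and $\si(\Gamma)$. Then $\beta'(s)=c(\Gamma_s)$ almost everywhere, and hence
\begin{equation}\label{eqJ}
 J_\rho(\Gamma)=\int_\rho^{\si(\Gamma)}\bigl(c(\Gamma)-c(\Gamma_s)\bigr)\,ds .
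\end{equation}

We also need the KAM theorem with Whitney-smooth dependence on the rotation number. For
$\gamma>0$ let
\[
 D=\{\si\in\R : |\si-p/q|\geq\gamma q^{-8}\text{ for all }p\in\Z,\ q\geq1\}.
\]

\begin{theorem}[Lazutkin~\cite{Laz}, P\"oschel~\cite{Poe}]\label{thmKAM}
Let $c$ be smooth with $c'>0$ near a compact interval $\Sigma'$. Let $\varphi_n$ be twist maps
converging in $C^\infty$, near $\T\times c(\Sigma')$, to $(x,y)\mapsto(x+c^{-1}(y),y)$. Then for
large $n$ and each $\si\in D\cap\Sigma'$ the map $\varphi_n$ has a smooth invariant graph
$\Gamma_{n,\si}$ on which it is conjugate to the rotation by $\si$. Moreover
$c(\Gamma_{n,\si})=\tilde c_n(\si)$, where $\tilde c_n\to c$ in $C^3(\Sigma')$.
\end{theorem}

\subsection{Windows and broken resonances}\label{secWindows}

Let $W\cong\Sigma\times\cE$ be a skew window. Changing the signs of $I_2$ and $\theta_2$ if
necessary, we assume $\del_\si c>0$. Enlarge $\Sigma$ slightly to $\Sigma'=[\si_\flat,\si_\sharp]$
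with quadratic irrational endpoints, keeping~\eqref{eqSkew}. Fix another quadratic irrational
$\si_*$ in the interior. Choose $\gamma$ so small that
\begin{equation}\label{eqGamma}
 |\si-p/q|\geq2\gamma q^{-2}\qquad\text{for all $p/q$ and }\si\in\{\si_\flat,\si_*,\si_\sharp\}.
\end{equation}

Let $H$ be close to $h$ and put $(x,y,t)=(\theta_1,I_1,\theta_2)$. Near the window, the level
$H=E$ is a graph $I_2=-L(x,y,t)$. Its orbits, parametrized by $t$, are those of the time-periodic
Hamiltonian $L$. So the return map $\varphi_E$ to $\{t=0\}$ is a twist map close to
$(x,y)\mapsto(x+\si,y)$, where $y=c(\si,E)$. It preserves the compact annulus bounded by the KAM
graphs with rotation numbers $\si_\flat$ and $\si_\sharp$.

\begin{definition}\label{defBroken}
A rational number $\rho$ is \emph{unbroken} for a twist map if there is an invariant graph with
rotation number $\rho$ consisting of periodic points. Otherwise it is \emph{broken}. It is a
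\emph{broken resonance of $H$} if it is broken for $\varphi_E$ for some $E\in\cE$.
\end{definition}

By the uniform Lipschitz bound, graphs of periodic points pass to limits. Hence having a given
broken resonance is an open condition on $H$.

\subsection{An explicit example}

\begin{example}[{\bf Two coupled spins}]\label{exSpins}
Give the two factors of $\mbS^2\times\mbS^2$ the same area form, so that the heights $z_1,z_2$ are
actions up to a common factor. Put $u=x_1+iy_1$, $v=x_2+iy_2$ and
\[
 H_\eps=z_1z_2+z_1^3+\eps\operatorname{Re}\bigl(u\bar v+u^2\bar v+u^3\bar v\bigr).
\]
The first coupling term is the one used in~\cite{HP1}. With the single term
$\operatorname{Re}(u^q\bar v)$ the Hamiltonian would commute with $z_1+qz_2$.

Here $\si=2z_1+E/z_1^2$, so $c=\si/2-2E/\si^2+O(E^2)$. The left hand side of~\eqref{eqSkew}
equals $-24/\si^4$ at $E=0$. Thus $\si\in[1/3,1]$ and small $|E|$ define a skew window. The three
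harmonics are resonant at $\si=1,1/2,1/3$ and do not vanish there. By
Corollary~\ref{corPoincare}, $H_\eps$ has no admissible integral for any small $\eps\neq0$.
\end{example}

\section{The mirror law}\label{secMirror}

\subsection{The statement}

In this section $\varphi$ is a twist map, and $\A$ is an annulus bounded by two KAM graphs with
rotation numbers $\si_\flat<\si_\sharp$. We assume that, near $\A$, the map $\varphi$ is analytic
and preserves a nonconstant analytic function $K$.

\begin{theorem}[{\bf Mirror law}]\label{thmMirror}
The following hold:
\begin{enumerate}
\item Each irrational $\si\in[\si_\flat,\si_\sharp]$ is the rotation number of an invariant graph
$\Gamma_\si$. The set $\cB$ of broken rationals in this interval is finite.
\item Suppose there is no arc along which the first and second derivatives of $K$ all vanish.
Let $\rho\in\cB$, and let $\rho_-<\rho<\rho_+$ be its neighbors in
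$\cB\cup\{\si_\flat,\si_\sharp\}$. Using the increasing function $c(\si)=c(\Gamma_\si)$, set
\[
 j_-=\int_{\rho_-}^{\rho}\bigl(c(s)-c(\rho_-+0)\bigr)ds,\qquad
 j_+=\int_{\rho}^{\rho_+}\bigl(c(\rho_+-0)-c(s)\bigr)ds .
\]
If $\rho_+\in\cB$ then $j_+\geq j_-$, and if $\rho_-\in\cB$ then $j_-\geq j_+$. In particular,
$j_-=j_+$ for any three consecutive elements of $\cB$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equality $j_-=j_+$ says that the chord of the graph of $\alpha$ over
$[c(\rho_-+0),c(\rho_+-0)]$ is parallel to the tangent of slope $\rho$. This is the reflection
rule of the symplectic billiards of Albers $\&$ Tabachnikov~\cite{AT}.
\end{remark}

\subsection{Invariant graphs}

Call a point $z$ \emph{plain} if $K-K(z)=\pm k^\nu$ near $z$, where $\nu\geq1$ and $k$ is
analytic with $dk(z)\neq0$. The function $K$ has finitely many critical values on $\A$. A point
which is not plain is a singular point of the reduced complexified level curve through it. So the
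non-plain points of $\A$ form a finite invariant set, and in particular they are periodic.

\begin{lemma}\label{lemIrr}
For each irrational $\si\in[\si_\flat,\si_\sharp]$ there is an invariant graph $\Gamma_\si$ with
rotation number $\si$. It consists of plain points, and $K$ is constant on it.
\end{lemma}

\begin{proof}
This is clear for the two boundary graphs. Otherwise take a recurrent point $z\in\A$ with
rotation number $\si$. The plain points in the level set of $K$ through $z$ form a
one-dimensional manifold with finitely many components. So the component $C$ containing $z$ is
invariant under a power of $\varphi$.

If $C$ were an open arc, then the recurrent point $z$ would be periodic. If $C$ were a
contractible circle, then that power would map a lift of $C$ to an integer translate, and $\si$
would be rational. Thus $C$ is an essential circle. By area preservation $\varphi(C)$ meets $C$,
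so $\varphi(C)=C$. Now apply Proposition~\ref{propClassical}.
\end{proof}

Let $\rho=p/q\in\ ]\si_\flat,\si_\sharp[$ and put $\Phi=\varphi^q-(p,0)$. Let $\Gamma_\rho^+$ and
$\Gamma_\rho^-$ be the monotone limits of $\Gamma_\si$ as $\si$ tends to $\rho$ from above and
from below. They are invariant graphs with rotation number $\rho$, and $K$ is constant on each.
They contain the same nonempty set $P_\rho$ of periodic points, all fixed by $\Phi$. In
particular they lie in the same level of $K$.

The map $\Phi$ moves the points of $\Gamma_\rho^+$ weakly to the right and those of
$\Gamma_\rho^-$ weakly to the left. Therefore
\[
 \Gamma_\rho^+\cap\Gamma_\rho^-=P_\rho ,
\]
and $\rho$ is unbroken if and only if $\Gamma_\rho^+=\Gamma_\rho^-$. In that case we denote this
graph by $\Gamma_\rho$.

\subsection{Periodic points}

We do not assume that the points of $P_\rho$ are hyperbolic. The formal part of the next lemma is
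a special case of the factorization theorem of Mattei $\&$ Moussu~\cite{MM}.

\begin{lemma}\label{lemLocal}
Let $z=(x_0,y_0)\in P_\rho$. Then either $z$ is plain, or the following hold. The point $z$ is an
isolated fixed point of $\Phi$. Near $z$, the map $\Phi$ is the time-one map of an analytic
Hamiltonian $g$ with an isolated critical point at $z$, with $g(z)=0$ and $\del_y^2g(z)>0$.
Moreover $K=\Theta(g)$ for an analytic germ $\Theta$.
\end{lemma}

\begin{proof}
Take $z$ as the origin. By Proposition~\ref{propClassical} the upper right entry of $d\Phi(z)^m$
is positive for all $m\geq1$. Hence $d\Phi(z)=e^A$, where $A$ has real eigenvalues $\pm l$,
possibly zero, and $A_{12}>0$.

On every jet space the pull-back by $\Phi$ has positive eigenvalues, so it has a principal
logarithm. This exhibits $\Phi$ as the time-one map of a formal Hamiltonian $g$ without constant
or linear terms. It satisfies $\del_y^2g(z)=A_{12}$ and $\{g,K\}=0$. By the Morse lemma with a
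parameter there are formal coordinates $(x,\eta)$ with $g=\eta^2+V(x)$. So $K$ is annihilated by
the derivation $2\eta\,\del_x-V'\del_\eta$.

We will use that a formal root of a convergent series converges. This follows from Artin's
theorem that formal solutions of analytic equations are approximated by convergent
ones~\cite{Art}, because there are only finitely many formal roots.

If $V=0$, then $K$ is a series in $\eta$. Taking a root of $\pm(K-K(z))$ shows that $z$ is plain.

Let $V\neq0$. Write $K=B(x,g)+\eta\,C(x,g)$, where $B$ and $C$ are formal series in two
variables. Apply the derivation and separate the parts which are odd and even in $\eta$. This
gives
\[
 \del_xB=0,\qquad 2(g-V)\,\del_xC=V'C .
\]
By the second equation $(g-V(x))C^2$ is a series in $g$ alone. That series vanishes upon
substituting $g=V(x)$, so it is zero, and $C=0$. Thus $K$ is a series in $g$. Hence
$K-K(z)=\pm k^N$, where $k$ is convergent and $g=j(k)$ for a formal series $j$ with
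$\tau_0=j'(0)>0$.

To see that $j$ converges, let $\psi^\tau$ be the analytic flow of $k$. Formally
$\Phi=\psi^{j'(k)}$. So $\tau=j'(k(0,y))$ solves the analytic equation
\[
 \frac{x(\psi^\tau(0,y))-x(\Phi(0,y))}{y}=0 .
\]
At $(y,\tau)=(0,\tau_0)$ the $\tau$-derivative of the left hand side is
$A_{12}\cosh(l)/\tau_0\neq0$. Therefore $j'(k(0,y))$ converges. Since $k(0,y)$ is the square of
an analytic coordinate, $j$ converges too.

So $g$ is analytic and $K=\Theta(g)$. The critical point of $g$ is isolated because $V\neq0$.
Finally, $\Phi-\mathrm{id}$ is the Hamiltonian vector field of $g$ multiplied by a matrix whose
value at $z$ is the invertible matrix $\int_0^1e^{tA}dt$. So the fixed point is isolated.
\end{proof}

Near a plain point of $P_\rho$ the level set of $K$ is a smooth arc, so $\Gamma_\rho^+$ and
$\Gamma_\rho^-$ coincide there. By Lemma~\ref{lemLocal}, each point of $P_\rho$ is therefore
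either interior to $P_\rho$ in $\Gamma_\rho^+$ or isolated. The interior points thus form an open
and closed subset of this circle, which leaves two cases:
\begin{itemize}
\item $\rho$ is unbroken, and all points of $\Gamma_\rho$ are plain;
\item $\rho$ is broken, and $P_\rho$ is finite and has no plain point.
\end{itemize}
Together with Lemma~\ref{lemIrr}, this proves part 1) of Theorem~\ref{thmMirror}. The next lemma
links the two sides of a broken resonance.

\begin{lemma}\label{lemShared}
Let $\rho=p/q$ be broken, let $z\in P_\rho$, and let $g$ and $\Theta$ be as in
Lemma~\ref{lemLocal}. For all $\si\neq\rho$ close to $\rho$, on either side, we have
$g=qJ_\rho(\Gamma_\si)$ on the part of $\Gamma_\si$ near $z$. Consequently
$K|_{\Gamma_\si}=\Theta(qJ_\rho(\Gamma_\si))$.
\end{lemma}

\begin{proof}
Fix a small $r>0$. For $\si$ close to $\rho$, the arc of $\Gamma_\si$ over $|x-x_0|<r$ lies in the
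domain of $g$ and misses $z$. Since $K$ is constant on this arc, so is $g$. Let $z'$ be its point
over $x_0$. The trajectory of $g$ from $z'$ to $\Phi(z')$ stays close to $z$, so it runs along
the arc.

Put $S_q=\sum_{m=0}^{q-1}S\circ\varphi^m$, a primitive of $\Phi^*(y\,dx)-y\,dx$. Another primitive
is $\int y\,dx-g$, where the integral is taken along the time-one trajectory of $g$. Adding up the
definition of $\alpha(\Gamma_\si)$ over $q$ steps therefore gives
\[
 q\,\alpha(\Gamma_\si)-p\,c(\Gamma_\si)=\int_{z'}^{\Phi(z')}y\,dx-S_q(z')=g(z')+\mathrm{const}.
\]
Both $J_\rho(\Gamma_\si)$ and $g(z')$ tend to zero as $\si\to\rho$, and the claim follows.
\end{proof}

\subsection{Proof of the mirror law}

\begin{proof}[Proof of part 2) of Theorem~\ref{thmMirror}]
For $\si\notin\cB$ the graph $\Gamma_\si$ is unique, so it depends continuously on $\si$. It
consists of plain points. Hence near it $K=\mathrm{const}\pm k^\nu$, with $k$ analytic, $dk\neq0$,
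and $k>0$ above the graph. By hypothesis $\nu\leq2$.

Since $\Gamma_\si$ is Lipschitz, it has no vertical tangent. So the nearby invariant graphs are
the level curves $y=Y(x,k)$ of $k$, where $Y$ is analytic and $\del_kY>0$. Consequently $c$,
$\alpha$ and $J_\rho$ are analytic functions of $k$, and
\[
 \frac{dJ_\rho}{dk}=(\si-\rho)\frac{dc}{dk}\neq0 .
\]

By~\eqref{eqJ}, $J_\rho(\Gamma_\si)$ runs through $]0,j_\pm[$ as $\si$ runs from $\rho$ to
$\rho_\pm$. On these two families of graphs we thus have $K=\Psi_\pm(J_\rho)$. Here $\Psi_\pm$ is
analytic on $]0,j_\pm[$, and $\Psi_\pm'$ and $\Psi_\pm''$ have no common zero. By
Lemma~\ref{lemShared} the two functions agree near $0$. Therefore
\begin{equation}\label{eqPsi}
 \Psi_+=\Psi_-\qquad\text{on }\ ]0,\min(j_+,j_-)[\,.
\end{equation}

Suppose that $\rho_+\in\cB$ and $j_+<j_-$. Let $\kappa$ be the value of $K$ on
$\Gamma:=\Gamma_{\rho_+}^-$. As $\si$ increases to $\rho_+$, consider the positive quantities
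\[
 a=c(\Gamma)-c(\Gamma_\si),\qquad e=J_{\rho_+}(\Gamma_\si),
\]
which tend to zero. We write $\asymp$ for equality up to a factor bounded above and below.

Since $dJ_\rho/dc\to\rho_+-\rho$, we have $j_+-J_\rho(\Gamma_\si)\asymp a$. The function $\Psi_-$
is analytic at $j_+$, so~\eqref{eqPsi} gives $|K-\kappa|\asymp a^\nu$ on $\Gamma_\si$, with
$\nu\in\{1,2\}$. On the other hand, Lemma~\ref{lemShared} applied to $\rho_+$ gives
$|K-\kappa|\asymp e^N$. Here $N$ is the order of $\Theta-\kappa$, which is consequently the same
at all points of $P_{\rho_+}$. Hence $a\asymp e^{N/\nu}$. We claim that
\begin{equation}\label{eqClaim}
 e=o(a)\qquad\text{and}\qquad a=o(\sqrt e).
\end{equation}
This forces $1/2<N/\nu<1$, which is impossible for $\nu\leq2$.

The first estimate in~\eqref{eqClaim} holds because $de/dc=\si-\rho_+\to0$. For the second, let
$d(x)$ be the vertical distance between $\Gamma_\si$ and $\Gamma$, so that $a=\int_0^1d(x)\,dx$.

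Near a point of $P_{\rho_+}$, the corresponding function $g$ is uniformly convex in $y$. It
vanishes on $\Gamma$, is positive below $\Gamma$, and is a fixed multiple of $e$ on $\Gamma_\si$.
Thus $d\leq C\sqrt e$ there.

On each arc of $\Gamma\setminus P_{\rho_+}$ all points are plain, and $K-\kappa$ vanishes to a
constant order. Near the ends of the arc we have $K=\Theta(g)$ with $dg\neq0$, so this order is
$N$. Thus $d=O(e)$ on compact parts of the arc.

Since $P_{\rho_+}$ is finite, we obtain $a\leq C'r\sqrt e+O_r(e)$ for every small $r>0$, with $C'$
independent of $r$. This proves~\eqref{eqClaim}, and so $j_+\geq j_-$. The case $\rho_-\in\cB$ is
symmetric.
\end{proof}

\section{Systems close to a system of toric type}\label{secToric}

We return to the setting of Section~\ref{secWindows}.

\subsection{Dependence on the energy}

The following argument is the one of Arnaud $\&$ Massetti $\&$ Sorrentino~\cite{AMS}, with the
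energy as the parameter.

\begin{lemma}\label{lemEnergy}
Let $H$ be analytic and close to $h$, and let $\rho=p/q\in\Sigma'$. The set $Z$ of $E\in\cE$ for
which $\rho$ is unbroken for $\varphi_E$ is finite or equal to $\cE$.
\end{lemma}

\begin{proof}
The set $Z$ is closed. Let $E_0$ be an accumulation point of $Z$, with graph of periodic points
$\Gamma$, and put $\Phi_E=\varphi_E^q-(p,0)$. By Proposition~\ref{propClassical} and the implicit
function theorem, for $E$ near $E_0$ the equation $x(\Phi_E(x,y))=x$ has a unique solution
$y=Y(x,E)$ near $\Gamma$. This solution is analytic.

As $E\to E_0$ in $Z$, the graphs of periodic points converge to $\Gamma$, by the Lipschitz bound
and uniqueness. So they are given by $Y(\cdot,E)$. The analytic function $y(\Phi_E(x,Y))-Y$
therefore vanishes for a sequence of energies tending to $E_0$, and hence identically.

So for all $E$ near $E_0$ the graph of $Y(\cdot,E)$ is the fixed point set of $\Phi_E$ near
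$\Gamma$, and it is invariant under $\varphi_E$. Thus the accumulation points of $Z$ form an open
and closed subset of $\cE$.
\end{proof}

\subsection{At most two broken resonances}

\begin{lemma}\label{lemDioph}
The set $[\si_*-r,\si_*+r]\setminus D$ has measure $O(r^3)$ as $r\to0$.
\end{lemma}

\begin{proof}
If the interval $|\si-p/q|<\gamma q^{-8}$ meets $[\si_*-r,\si_*+r]$, then $\gamma q^{-2}\leq r$
by~\eqref{eqGamma}. For each $q$ there are $O(q)$ such intervals. The sum of $q^{-7}$ over
$q\geq(\gamma/r)^{1/2}$ is $O(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTwo}]
Suppose there are analytic Hamiltonians $H_n\to h$ with admissible integrals, such that the set
$\cB_n$ of broken resonances of $H_n$ in $\Sigma'$ has at least three elements.

By Lemma~\ref{lemEnergy} and admissibility, all but countably many $E\in\cE$ have the following
property for every $n$: the return map of $H_n$ at energy $E$ satisfies the hypotheses of
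Theorem~\ref{thmMirror}, and its set of broken rationals is exactly $\cB_n$. Fix two such energies
$E_1\neq E_2$. In particular $\cB_n$ is finite.

For $i=1,2$ let $c_{n,i}(\si)$ be the increasing function of Theorem~\ref{thmMirror} at energy
$E_i$, and put $c_i=c(\cdot,E_i)$. Limits of invariant graphs are invariant graphs of the
integrable map, hence horizontal circles. Therefore $c_{n,i}\to c_i$ uniformly.

\smallskip
\emph{Step 1: the diameters of triples of consecutive elements of $\cB_n$ tend to zero
uniformly.} Otherwise a subsequence of such triples converges to some $a\leq b\leq d$ with $a<d$.
Passing to the limit in the mirror law and integrating by parts, we get
\[
 \int_a^d(s-b)\,c_i'(s)\,ds=0\qquad\text{for }i=1,2 .
\]
By~\eqref{eqSkew} the function $R=c_2'/c_1'$ is strictly monotone. The two equations give
\[
 \int_a^d(s-b)\bigl(R(s)-R(b)\bigr)c_1'(s)\,ds=0 .
\]
But the integrand has a strict constant sign for $s\neq b$, a contradiction.

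\smallskip
\emph{Step 2: $\min\cB_n\to\si_\flat$ and $\max\cB_n\to\si_\sharp$.} Apply
Theorem~\ref{thmMirror} at $\rho=\min\cB_n$. By Step 1 we have $j_+\to0$. Since $j_-\leq j_+$,
\[
 \int_{\si_\flat}^{\rho}\bigl(c_1(s)-c_1(\si_\flat)\bigr)ds\to0 ,
\]
and so $\rho\to\si_\flat$. The maximum is treated in the same way.

\smallskip
\emph{Step 3: the mirror law near $\si_*$.} By Steps 1 and 2, for large $n$ there are consecutive
elements $a<b<d$ of $\cB_n$ with $a<\si_*<b$. The lengths $\ell=b-a$ and $\ell'=d-b$ tend to
zero.

Fix $i$, and let $\tilde c_n\to c_i$ be the functions from Theorem~\ref{thmKAM}. The increasing
function $c_{n,i}$ agrees with $\tilde c_n$ on $D$. By Lemma~\ref{lemDioph}, every $s$ with
$|s-\si_*|\leq3\ell$ has points of $D$ on both sides within distance $O(\ell^3)$. Hence
\begin{equation}\label{eqSmooth}
 c_{n,i}(s\pm0)=\tilde c_n(s)+O(\ell^3)\qquad\text{for }|s-\si_*|\leq3\ell ,
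\end{equation}
uniformly in $n$. At $\rho=b$ this yields
\[
 j_-=\int_a^b(b-s)\,\tilde c_n'(s)\,ds+O(\ell^4)
 =\tfrac12\tilde c_n'(b)\,\ell^2-\tfrac13\tilde c_n''(b)\,\ell^3+O(\ell^4).
\]
If $\ell'>2\ell$, then monotonicity and~\eqref{eqSmooth} give
$j_+\geq2\tilde c_n'(b)\ell^2+O(\ell^3)>j_-$, contrary to the mirror law. So $\ell'\leq2\ell$, and
\eqref{eqSmooth} gives
\[
 j_+=\tfrac12\tilde c_n'(b)\,\ell'^2+\tfrac13\tilde c_n''(b)\,\ell'^3+O(\ell^4).
\]
From $j_-=j_+$ we conclude that
\[
 \lim_{n\to\infty}\frac{\ell^2-\ell'^2}{\ell^3+\ell'^3}
 =\frac23\,\frac{c_i''(\si_*)}{c_i'(\si_*)} .
\]
The left hand side does not depend on $i$. By~\eqref{eqSkew} the right hand side does. This
contradiction proves the theorem.
\end{proof}

\subsection{Every small value of the parameter}

The following criterion is Poincar\'e's~\cite{Poin}.

\begin{lemma}\label{lemFirstOrder}
Let $H_\eps=h+\eps f+O(\eps^2)$ be smooth. Suppose $k\neq0$, $k\cdot\nabla h=0$ and $f_k\neq0$ at
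the point $(\rho,E)$ of a window. Then $\rho$ is a broken resonance of $H_\eps$ for all small
$\eps\neq0$.
\end{lemma}

\begin{proof}
Write $\rho=p/q$. At energy $E$ we have $L=L_0(y)+\eps L_1+O(\eps^2)$ with $L_1=f/\del_2h$. For
small $\eps$, a graph of periodic points would have to be the unique curve $y=c(\rho,E)+O(\eps)$
on which $\varphi_E^q$ increases $x$ by $p$. On this curve $\varphi_E^q$ changes $y$ by
\[
 -\eps\int_0^q\del_xL_1\bigl(x+\rho t,\,c(\rho,E),\,t\bigr)\,dt+O(\eps^2).
\]
The integral does not vanish identically in $x$, because $f_k\neq0$.
\end{proof}

Lemma~\ref{lemFirstOrder} and Theorem~\ref{thmTwo} together give Corollary~\ref{corPoincare}.

\subsection{Failure of analytic approximation}

\begin{proof}[Proof of Theorem~\ref{thmDense}]
Openness in 1) is clear. Given a smooth integrable system $(H,K)$, we construct an integrable
system $(H',K')$, with $H'$ arbitrarily close to $H$, which has both stated properties.

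By Sard's theorem and the Liouville--Arnold theorem there are a disk $G$ and a symplectic
embedding $\iota\colon G\times\T^2\to M$ on which $H=h(I)$ and $K=\kappa(I)$, with
$dh\wedge d\kappa\neq0$. All modifications take place over a compact part of $G$.

\smallskip
\emph{Step 1: a skew window.} A point has a skew window around it if a certain polynomial in the
$4$-jet of $h$ does not vanish there. This polynomial is nonzero by Example~\ref{exSpins}. So,
after an arbitrarily small compactly supported change of $h$, there is a skew window. Choose in
it an arc $\{E=E_0\}$ and three points of this arc with $\si=p_j/q_j$ rational, $j=1,2,3$.

\smallskip
\emph{Step 2: the integral.} The restriction of $p_jI_1+q_jI_2$ to the arc has a non-degenerate
critical point at the $j$-th point. So there is a function $\kappa'(I)$ near the arc which is
Morse on the arc and equals $p_jI_1+q_jI_2$ near the $j$-th point. Near the closure of a thin
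neighborhood $G_1$ of the arc,
\begin{equation}\label{eqJet}
 \text{$\del_\si\kappa'$ and $\del_\si^2\kappa'$ have no common zero.}
\end{equation}
Shrink the window around the arc so that it lies in $G_1$. Extend $\kappa'$ to $G$, so that it
equals $\kappa$ outside a compact disk containing all modifications.

We may assume that $dh\wedge d\kappa'\neq0$ almost everywhere. Indeed, fill the open region where
$\kappa'$ was not prescribed, up to a null set, with disjoint squares in local coordinates of
which $h$ is one. A rapidly convergent sum $\psi$ of product bump functions on these squares has
$dh\wedge d\psi\neq0$ almost everywhere in that region. Then $\kappa'+\tau\psi$ is as required for
all but countably many $\tau$. Let $K'$ be $\kappa'(I)$ on the image of $\iota$, and $K$
elsewhere.

\smallskip
\emph{Step 3: the Hamiltonian.} Let $\chi_j(I)$ be bump functions at the three points, with
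disjoint supports in $G_1$ near which $\kappa'=p_jI_1+q_jI_2$. Put
\[
 H'=h(I)+\eps\sum_{j=1}^3\chi_j(I)\cos2\pi(q_j\theta_1-p_j\theta_2)
\]
on the image of $\iota$, and $H'=H$ elsewhere. Then $\{H',K'\}=0$.

Let $\eps\neq0$ be small. By~\eqref{eqJet}, near $\iota(\overline{G_1}\times\T^2)$ the restrictions
of $K'$ to the levels of $H'$ have no point where both the differential and the Hessian vanish.
In particular $(H',K')$ is an integrable system. Let $\cU\subset C^\infty(G_1\times\T^2)$ be an
open neighborhood of $h$ as in Theorem~\ref{thmTwo}. By Lemma~\ref{lemFirstOrder},
$H'\circ\iota$ lies in the open set $\mathcal V\subset\cU$ of Hamiltonians for which the three
resonances are broken.

\smallskip
\emph{Step 4: analytic coordinates.} Over a compact disk in $G$ containing $\overline{G_1}$, the
map $\iota$ is a $C^\infty$-limit of analytic symplectic embeddings. To see this, approximate
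$\iota$ by an analytic embedding. The pulled back symplectic form differs from the standard one by
a small exact analytic form. This form has a small analytic primitive, by the homotopy formula in
$I$ and Fourier series in $\theta$. Moser's argument then gives an analytic correction.

Choose such an embedding $\iota'$ close enough to $\iota$ that $H'\circ\iota'\in\mathcal V$. Every
analytic $H''$ close to $H'$ satisfies $H''\circ\iota'\in\mathcal V$. By Theorem~\ref{thmTwo} it
has no admissible integral, even on $\iota'(G_1\times\T^2)$. This proves 1).

If $(H'',K'')$ were an analytic integrable system close to $(H',K')$, then it would inherit the
open condition on the differential and the Hessian from Step 3. So $K''$ would be admissible on
$\iota'(G_1\times\T^2)$, which is impossible. This proves 2).
\end{proof}

Steps 2 and 3 work equally well with any finite number of resonances in place of three.

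\section{A Liouville foliation without analytic model}\label{secTop}

The \emph{Liouville foliation} of an energy level is its partition into the connected components
of the level sets of $K$. In this section we prove Theorem~\ref{thmTop}.

\subsection{The smooth system}

Let $F$ be a pair of pants with an area form. Let $K$ be a Morse function on $F$ which is constant
on each boundary circle and whose only critical point is a saddle. Its singular level is a figure
eight.

Take two copies $P$ and $P'$ of $F\times\T$, with fiber classes $\zeta$ and $\zeta'$. Join their
boundary tori by three copies of $\T^2\times[0,1]$, called \emph{edges}, compatibly with the
orientations. Choose the gluings so that the intersection numbers $m_e=|\zeta\cdot\zeta'|$ on the
three edges are $1$, $3$ and $5$. Call the resulting closed $3$-manifold $Q$, and extend $K$ over
each edge as a Morse function of $s\in[0,1]$.

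On $P$ and $P'$ put $\lambda=dt$ and $\Omega=\mathrm{area}+dK\wedge dt$, where $t\in\T$. In
suitable coordinates near a boundary torus these forms read $\lambda=b(s)$ and
$\Omega=ds\wedge a(s)$, where $(a(s),b(s))$ is a positive basis of the constant $1$-forms on
$\T^2$. Since $GL^+(2,\R)$ is connected, we can extend them in this form over the edges.

Then $d\Omega=0$, $\lambda\wedge\Omega\neq0$, and both $\Omega$ and $d\lambda$ vanish on the
tori. So $\Omega+d(H\lambda)$ is a symplectic form near $Q\times\{0\}$ in $Q\times\R$, where $H$
is the coordinate on $\R$. The pair $(H,K)$ is an integrable system, and $K$ is Bott on $Q$ with
exactly two critical circles.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thmTop}]
Suppose this foliation occurs on a regular energy level of an analytic system whose integral $K$
is Bott on that level. The two singular circles are then non-degenerate saddle circles with
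orientable separatrices. By the analytic normal form of Ito~\cite{Ito} (see also Miranda $\&$
Zung~\cite{MZ}), near each of them there are analytic symplectic coordinates $(J,t,\xi,\eta)$, with
$t\in\T$, in which $H$ and $K$ are analytic functions of $J$ and $\xi\eta$. On the energy level,
$K$ is an analytic function of $\xi\eta$ with nonzero derivative, and $J$ is an analytic function
of $K$.

At the circle in $P$, the function $J$ is the action of the cycle $\zeta$ on all three adjacent
families of tori. Continue it along each family as the action of $\zeta$. Each family has an
analytic transverse coordinate, also across the critical tori of $K$. We obtain three analytic
paths in the $(K,J)$-plane, which start on one and the same germ of analytic curve.

Near the circle in $P'$ put $\delta=\xi\eta$, regarded as an analytic function of $K$. A torus of
the edge $e$ passes $w_e$ times near this circle, where $w_e=1$ for two of the edges and $w_e=2$
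for the third. The cycle $\zeta$ crosses each passage $m_e$ times algebraically. Each crossing
contributes
\[
 \pm\int\eta\,d\xi=\mp\,\delta\log|\delta|+O(\delta)
\]
to the action, with the same sign for all passages of a given torus. So the path of the edge $e$
ends with
\begin{equation}\label{eqLog}
 J=\mathrm{const}\pm m_ew_e\,\delta\log|\delta|+O(\delta),\qquad\delta\to0 .
\end{equation}

Let $\mathcal C$ be the maximal real-analytic continuation of the initial germ, that is, its
connected component in the space of irreducible germs of analytic curves in the plane. This is a
connected one-dimensional manifold, so it has at most two ends. The three paths lift to
$\mathcal C$, and their final parts are injective.

A germ of analytic curve is described by a Puiseux series, which cannot have the
behavior~\eqref{eqLog}. So none of the lifts converges in $\mathcal C$, and each of them tends to
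an end. Two of them tend to the same end, so their final parts trace the same arc in the plane.
By~\eqref{eqLog}, two of the numbers $m_ew_e$ are then equal. But these numbers are $(2,3,5)$,
$(1,6,5)$ or $(1,3,10)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} P.~Albers and S.~Tabachnikov, Introducing symplectic billiards,
\emph{Adv. Math.}, \textbf{333} (2018), 822--867.

\bibitem{AMS} M.-C. Arnaud, J.~E. Massetti and A.~Sorrentino, On the fragility of periodic tori
for families of symplectic twist maps, arXiv:2202.00313.

\bibitem{Art} M.~Artin, On the solutions of analytic equations, \emph{Invent. Math.},
\textbf{5} (1968), 277--291.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems. Geometry,
topology, classification}, Chapman \& Hall/CRC, 2004.

\bibitem{BT} A.~V. Bolsinov and I.~A. Taimanov, Integrable geodesic flows with positive
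topological entropy, \emph{Invent. Math.}, \textbf{140} (2000), 639--650.

\bibitem{But} L.~T. Butler, Geometry and real-analytic integrability,
\emph{Regul. Chaotic Dyn.}, \textbf{11} (2006), 363--369.

\bibitem{GM} M.~Gidea and S.~Motonaga, Partial breakdown of integrability in nearly integrable
systems, arXiv:2610.30354.

\bibitem{HP1} S.~Hohloch and J.~Palmer, A family of compact semitoric systems with two
focus-focus singularities, arXiv:1710.05746.

\bibitem{HP2} S.~Hohloch and J.~Palmer, Extending compact Hamiltonian $\mbS^1$-spaces to
integrable systems with mild degeneracies in dimension four, arXiv:2105.00523.

\bibitem{Ito} H.~Ito, Action-angle coordinates at singularities for analytic integrable systems,
\emph{Math. Z.}, \textbf{206} (1991), 363--407.

\bibitem{Koz} V.~V. Kozlov, \emph{Symmetries, topology and resonances in Hamiltonian mechanics},
Springer, 1996.

\bibitem{Laz} V.~F. Lazutkin, \emph{KAM theory and semiclassical approximations to
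eigenfunctions}, Springer, 1993.

\bibitem{LFP} Y.~Le~Floch and J.~Palmer, Families of four-dimensional integrable systems with
$S^1$-symmetries, arXiv:2307.10670.

\bibitem{MMS} R.~S. MacKay, J.~D. Meiss and J.~Stark, Converse KAM theory for symplectic twist
maps, \emph{Nonlinearity}, \textbf{2} (1989), 555--570.

\bibitem{MF} J.~N. Mather and G.~Forni, Action minimizing orbits in Hamiltonian systems, in
Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{MM} J.-F. Mattei and R.~Moussu, Holonomie et int\'egrales premi\`eres,
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{13} (1980), 469--523.

\bibitem{MZ} E.~Miranda and N.~T. Zung, Equivariant normal form for nondegenerate singular orbits
of integrable Hamiltonian systems, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{37} (2004),
819--839.

\bibitem{MY} S.~Motonaga and K.~Yagasaki, Obstructions to integrability of nearly integrable
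dynamical systems near regular level sets, arXiv:2109.05727.

\bibitem{Mura} H.~Mura, Semitoric systems with $2n$ focus-focus singularities, arXiv:2608.28197.

\bibitem{PVN1} \'A.~Pelayo and S.~\vungoc, Semitoric integrable systems on symplectic
4-manifolds, \emph{Invent. Math.}, \textbf{177} (2009), 571--597.

\bibitem{PVN2} \'A.~Pelayo and S.~\vungoc, Constructing integrable systems of semitoric type,
\emph{Acta Math.}, \textbf{206} (2011), 93--125.

\bibitem{Poin} H.~Poincar\'e, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste},
vol.~I, Gauthier-Villars, 1892.

\bibitem{Poe} J.~P\"oschel, Integrability of Hamiltonian systems on Cantor sets,
\emph{Comm. Pure Appl. Math.}, \textbf{35} (1982), 653--696.

\bibitem{Sib} K.~F. Siburg, \emph{The principle of least action in geometry and dynamics},
Lecture Notes in Math. 1844, Springer, 2004.

\bibitem{Tai} I.~A. Taimanov, Tame integrals of motion and o-minimal structures,
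arXiv:math/0211292.

\bibitem{Zung} N.~T. Zung, Symplectic topology of integrable Hamiltonian systems, I:
Arnold--Liouville with singularities, \emph{Compositio Math.}, \textbf{101} (1996), 179--215.

\end{thebibliography}

\end{document}
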